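\documentclass[12pt]{amsart}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\phi}{\varphi}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\by}[1]{\overset{#1}{\longrightarrow}}
\newcommand{\tto}{\dashrightarrow}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\newtheorem{qn}{Question}

\begin{document}
\title{Natural maps between $R$-equivalence classes of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an elementary proof of Kahn's theorem describing the natural maps between groups of
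$R$-equivalence classes of tori. It rests on unique factorisation and Hilbert's Theorem 90, and
works over any field.
\end{abstract}
\maketitle

\tableofcontents

\section{Main results}

Let $G$ be a torus and $G'$ a semi-abelian variety over a field $k$. A homomorphism $G\to G'$
gives maps $G(K)/R\to G'(K)/R$ on $R$-equivalence classes for all function fields $K$, that is,
for all finitely generated extensions of $k$. Building on the work of Colliot-Th\'el\`ene and
Sansuc \cite{cts,cts2}, Kahn proved a converse as the main result of \cite{kahn}: every natural
family of maps arises in this way, once $G$ is enlarged by a permutation torus. The purpose of
this note is to prove his theorem directly.

Groups are written multiplicatively, and $[x]$ is the $R$-equivalence class of $x$. A
\emph{permutation torus} is a torus $R_{E/k}\G_m$ with $E$ an \'etale $k$-algebra; equivalently,
its lattice of characters (or of cocharacters) has a Galois-stable basis. A \emph{permutation
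extension} is a surjective homomorphism $\pi:\tilde G\to G$ of semi-abelian varieties whose
kernel is a permutation torus. Given extensions $\pi:\tilde G\to G$ and $\pi':\tilde G'\to G'$,
a homomorphism $h:\tilde G\to \tilde G'$ \emph{induces} a family of maps
$f_K:G(K)/R\to G'(K)/R$ if
\[f_K[\pi(x)]=[\pi'h(x)]\quad\text{for all $K$ and all $x\in \tilde G(K)$.}\]

\begin{thm}\label{t1} Let $k$ be any field, $G$ a $k$-torus and $G'$ a semi-abelian
$k$-variety. For each function field $K/k$, let $f_K:G(K)/R\to G'(K)/R$ be a map with
$f_K(1)=1$. Assume that these maps commute with $k$-embeddings of function fields.\\
a) The family $(f_K)$ is induced by a homomorphism $\tilde G\to G'$, for some permutation
extension $\tilde G\to G$. In particular, each $f_K$ is a homomorphism.\\
b) All the $f_K$ are surjective if and only if $(f_K)$ is induced by a split surjective
homomorphism $\tilde G\to \tilde G'$, for some permutation extensions $\tilde G\to G$ and
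$\tilde G'\to G'$.
\end{thm}

We prove this in Section \ref{s3}, after three short preliminary results in Section \ref{s2}.

Theorem \ref{t1} contains \cite[Th. 2]{kahn}. There $k$ is perfect, and the $f_K$ are
homomorphisms which commute with pull-backs along all morphisms of smooth varieties. These
pull-backs make $G/R$ a quotient of the sheaf $G$, so for a dominant morphism they are given by
the inclusion of function fields. Over a perfect field, every embedding of function fields comes
from a dominant morphism of smooth varieties. Hence Kahn's hypotheses imply ours.

The proof in \cite{kahn}, the only one known to us, compares $f_K$ with a homomorphism at the
generic point and then specialises to all other points. The specialisation maps come from a
computation in Voevodsky's category of motives \cite[Th. 1]{kahn}, which we neither use nor
reprove. (For tori they can also be obtained from the theory of flasque tori: see
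\cite{cts2,gs}.) The rest of that proof uses generalised Albanese varieties, flasque resolutions
and a factorisation statement for homomorphisms which vanish on $R$-equivalence classes.

Two observations let us do without these tools. For a), any point of a torus becomes
$R$-equivalent to a generic point over a purely transcendental extension, so the generic point
never has to be specialised. For b), a fibre product turns a homomorphism of tori with a rational
section into a split one.

The following consequences should be compared with \cite[Prop. 7.4]{cts2} and
\cite[Cor. 3]{kahn}; see also Remark \ref{r1}.

\begin{cor}\label{c1} a) One has $G'(K)/R=1$ for all function fields $K$ if and only if $G'$ is
the quotient of an invertible torus\footnote{That is, a direct factor of a permutation torus.}
by a permutation subtorus.\\
b) If all the $f_K$ in Theorem \ref{t1} are bijective, they are induced by an isomorphism from a
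permutation extension of $G$ to an extension of $G'$ by an invertible torus.
\end{cor}

\subsection*{Acknowledgements} The ideas of evaluating $f_K$ at the generic point, and of adding
a permutation factor to $G$ in b), are taken from \cite{kahn}. The results of Section \ref{s2}
are essentially known, and are proved here so that nothing is left to a reference. Lemma
\ref{l1} is a weak form of \cite[p. 199, Th. 2]{cts}. The retraction in Lemma \ref{l2} is the one
behind the elementary obstruction \cite[\S 2.2]{desc}. Proposition \ref{p1} is a variant of
\cite[Lemma 6]{kahn}, proved with the sequence of units and divisors in the manner of
\cite[p. 189, Prop. 5]{cts}. Moving a point into general position within its class is in the
spirit of \cite[p. 196, Prop. 11]{cts}, and detecting a natural map at the generic point is a
familiar method for invariants of algebraic groups \cite{merk}.

\section{Permutation tori and rational maps}\label{s2}

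Let $k_s$ be a separable closure of $k$ and $\Gamma=\Gal(k_s/k)$. The character lattice of a
torus $T$ is denoted by $\hat T$. In this section $G$ is a $k$-torus and $H$ is a semi-abelian
$k$-variety, with toric part $T$ and abelian quotient $A$.

\subsection{Standard facts} Besides the duality between tori and $\Gamma$-lattices, we use the
following.

\begin{enumerate}
\item[(A)] A rational map from a rational variety to an abelian variety is constant
\cite[\S 3]{milne}.
\item[(B)] A permutation extension is surjective on $K$-points for every field $K\supseteq k$.
This is Hilbert's Theorem 90.
\item[(C)] An extension of one permutation torus by another splits. Indeed, for an open subgroup
$\Delta\subseteq\Gamma$ and a permutation lattice $N$, Shapiro's lemma gives
$\Ext^1_\Gamma(\Z[\Gamma/\Delta],N)=H^1(\Delta,N)=0$. Hence a composite of permutation
extensions is a permutation extension.
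\end{enumerate}

A finite $\Gamma$-stable set $S$ of cocharacters of $T$ defines a permutation torus $P_S$, with
cocharacter lattice $\Z[S]$, and a homomorphism
\[v_S:P_S\to T,\qquad (a_\lambda)_{\lambda\in S}\mapsto \prod_{\lambda\in S}\lambda(a_\lambda).\]
It is surjective if $S$ generates the cocharacter lattice. So every torus is a quotient of a
permutation torus.

Call $x\in H(K)$ \emph{$R$-trivial} if there is a $K$-rational map $\phi:\A^1\tto H$, defined at
$0$ and $1$, with $\phi(0)=1$ and $\phi(1)=x$. Such maps can be multiplied and inverted, so the
$R$-trivial points form a subgroup. By translation, its cosets are the $R$-equivalence classes.

\subsection{Two known lemmas}

\begin{lemma}\label{l1} Let $K/k$ be an extension. A point $x\in H(K)$ is $R$-trivial if and
only if $x=v(p)$ for some permutation $k$-torus $P$, some $k$-homomorphism $v:P\to H$ and some
$p\in P(K)$.
\end{lemma}

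\begin{proof} A permutation torus is open in an affine space, so its points are $R$-trivial, and
so are their images under homomorphisms.

Conversely, let $\phi$ join $1$ to $x$. By (A), it takes values in $T$. Choose a separable
closure $K_s\supseteq k_s$ of $K$. Since $T$ splits over $K_s$, factorisation in $K_s[t]$ gives
a unique expression
\[\phi(t)=\prod_q\lambda_q(q(t)).\]
Here $q$ runs through the irreducible polynomials with $q(0)=1$ and $q(1)\ne0$, and the
$\lambda_q$ are cocharacters of $T$, almost all trivial. Uniqueness gives
$\lambda_{\sigma q}=\sigma\lambda_q$ for $\sigma\in\Gal(K_s/K)$. Let $S$ be the union of the
$\Gamma$-orbits of the nontrivial $\lambda_q$, and put
\[a_\lambda=\prod_{q\,:\,\lambda_q=\lambda}q(1)\qquad(\lambda\in S).\]
Then $\sigma a_\lambda=a_{\sigma\lambda}$, so $p=(a_\lambda)$ lies in $P_S(K)$, and
$v_S(p)=\phi(1)=x$.
\end{proof}

\begin{lemma}\label{l2} a) There is a $\Gamma$-stable subgroup $M$ of $k_s(G)^*$, containing
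$\hat G$, such that $k_s(G)^*=k_s^*\times M$.\\
b) For such an $M$ we have, functorially in $H$,
\begin{equation}\label{eq1}
H(k(G))=H(k)\times\Hom_\Gamma(\hat T,M).
\end{equation}
c) The map $H(k)/R\to H(k(G))/R$ is injective.
\end{lemma}

\begin{proof} a) Choose local parameters $t_1,\dots,t_n$ at $1\in G$, defined over $k$. If
$u\in k_s(G)^*$ is regular at $1$, expand it in $k_s[[t_1,\dots,t_n]]$ and let $\varepsilon(u)$
be its first nonzero coefficient in the lexicographic order. The map $\varepsilon$ is
multiplicative and $\Gamma$-equivariant, so it extends to an equivariant retraction
$k_s(G)^*\to k_s^*$. Let $M$ be the kernel. Characters have constant term $1$, so they lie in
$M$.

b) By (A), a point of $H(k_s(G))$ maps to a point of $A(k_s)$, and this lifts to $H(k_s)$
because $H\to A$ is smooth and surjective. So $H(k_s(G))$ is generated by $H(k_s)$ and
\[T(k_s(G))=\Hom(\hat T,k_s(G)^*)=T(k_s)\times\Hom(\hat T,M).\]
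These two subgroups meet in $T(k_s)$, whence $H(k_s(G))=H(k_s)\times\Hom(\hat T,M)$. Now take
$\Gamma$-invariants.

c) Suppose that $x\in H(k)$ becomes $R$-trivial over $k(G)$. By Lemma \ref{l1}, $x=v(p)$ with
$p\in P(k(G))$. Projecting onto the first factor of \eqref{eq1}, for $P$ and for $H$, we get
$x=v(p_0)$ with $p_0\in P(k)$. So $x$ is $R$-trivial over $k$.
\end{proof}

\subsection{From rational maps to homomorphisms}

\begin{prop}\label{p1} Let $K=k(G)$, let $\eta\in G(K)$ be the generic point, and let
$y\in H(K)$. There are a permutation extension $\pi:\tilde G\to G$, a homomorphism
$h:\tilde G\to H$ and points $\tilde\eta\in\tilde G(K)$, $c\in H(k)$ such that
\[\pi(\tilde\eta)=\eta,\qquad y=c\,h(\tilde\eta).\]
Moreover, $wh=\pi$ for any homomorphism $w:H\to G$ with $w(y)=\eta$.
\end{prop}

\begin{proof} Write $y=(c,m)$ as in \eqref{eq1}, with $m:\hat T\to M$. The Laurent polynomial
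ring $k_s[G]$ is factorial, with unit group $k_s^*\times\hat G$. Hence the sequence of
$\Gamma$-modules
\[1\to\hat G\to M\by{\dv}\Div(G_{k_s})\to0\]
is exact. The prime divisors occurring in the $\dv m(\chi)$, for $\chi\in\hat T$, form a finite
$\Gamma$-stable set. Let $D$ be the permutation lattice they span and let $N\subseteq M$ be its
inverse image. Then $N$ is an extension of $D$ by $\hat G$, and it contains $m(\hat T)$.

Let $\tilde G$ be the torus with character lattice $N$. The three maps
\[\hat G\hookrightarrow N,\qquad m:\hat T\to N,\qquad N\hookrightarrow M\]
define respectively $\pi$, $h$ and $\tilde\eta$. Since $\eta$ corresponds to the inclusion
$\hat G\hookrightarrow M$, the two formulas hold. Finally, let $w(y)=\eta$. Comparing second
components in \eqref{eq1}, we see that $\hat G\by{w^*}\hat T\by{m}N$ is the inclusion. This
means that $wh=\pi$.
\end{proof}

\section{Proofs of Theorem \ref{t1} and Corollary \ref{c1}}\label{s3}

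\begin{proof}[Proof of Theorem \ref{t1}] a) Let $K=k(G)$ and choose $y\in G'(K)$ with
$[y]=f_K[\eta]$. Take $\pi,h,\tilde\eta,c$ from Proposition \ref{p1}, with $H=G'$. For a
function field $L$ and $x\in\tilde G(L)$, put
\[\delta_L(x)=f_L[\pi(x)]\cdot[h(x)]^{-1}\in G'(L)/R.\]
This depends only on $[x]$ and commutes with embeddings of function fields. We have
$\delta_L(1)=1$ and $\delta_K(\tilde\eta)=[c]$, and we must show that $\delta_L(x)=1$.

Choose a surjection $v:P\to\tilde G$ from a permutation torus. Let $F=L(P)$ and let
$\xi\in P(F)$ be the generic point of $P_L$. The morphism
\[P_L\to G_L,\qquad p\mapsto\pi(x\,v(p))\]
is surjective, so $\pi(x\,v(\xi)):\Spec F\to G$ lands on the generic point of $G$. In other
words, $\pi(x\,v(\xi))=i(\eta)$ for some $k$-embedding $i:K\to F$. Thus $x\,v(\xi)$ and
$i(\tilde\eta)$ differ by a point of $\Ker\pi$. As $P$ and $\Ker\pi$ are permutation tori,
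\[[x]=[x\,v(\xi)]=[i(\tilde\eta)]\quad\text{in }\tilde G(F)/R.\]
Therefore $\delta_F(x)=i(\delta_K(\tilde\eta))=[c]$. By Lemma \ref{l2} c), applied to the torus
$P_L$ over the field $L$, the map $G'(L)/R\to G'(F)/R$ is injective. So $\delta_L(x)=[c]$. Hence
$\delta_L$ is constant, and $\delta_L(x)=\delta_L(1)=1$.

b) The condition is sufficient, since $\tilde G(K)\to\tilde G'(K)\to G'(K)$ is then surjective
by (B).

Conversely, assume that the $f_K$ are surjective. By a), they are induced by a homomorphism
$h:G_1\to G'$, where $\pi:G_1\to G$ is a permutation extension. Let now $K=k(G')$, and let
$\eta'\in G'(K)$ be the generic point. By (B), $[\eta']=[h(x_0)]$ for some $x_0\in G_1(K)$. By
Lemma \ref{l1}, $\eta'=h(x_0)v(p_0)$ for a permutation torus $P$, a homomorphism $v:P\to G'$ and
some $p_0\in P(K)$. So the homomorphism
\[w:H=G_1\times P\to G',\qquad (x,p)\mapsto h(x)v(p)\]
sends $y=(x_0,p_0)$ to $\eta'$. In particular $w$ is dominant, and $G'$ is a torus. Proposition
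\ref{p1}, applied to $G'$ and $y$, gives a permutation extension $\pi':\tilde G'\to G'$ and a
homomorphism $u:\tilde G'\to H$ with $wu=\pi'$. Put
\[\tilde G=H\times_{G'}\tilde G'.\]
The maps $\tilde G\to H\to G_1\to G$ are surjective, with kernels $\Ker\pi'$, $P$ and $\Ker\pi$.
By (C), their composite is a permutation extension. The projection $\tilde G\to\tilde G'$ is
split by $(u,\mathrm{id})$. It induces the given family, because any point
$(x,p,x')\in\tilde G(L)$ satisfies
\[[\pi'(x')]=[h(x)v(p)]=[h(x)]=f_L[\pi(x)].\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}] a) Apply Theorem \ref{t1} b) to the trivial torus
$G$, whose permutation extensions are the permutation tori.

b) Take a split surjection as in Theorem \ref{t1} b), and write $\tilde G=\tilde G'\times Q$
with $Q$ its kernel. Let $x\in Q(K)$. Since $f_K$ is injective, the image of $x$ in $G(K)$ is
$R$-trivial; write it as $v(p)$ by Lemma \ref{l1}. By (C), $v$ lifts to
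$\tilde v:P\to\tilde G$. Then $x$ differs from $\tilde v(p)$ by a point of the permutation torus
$\Ker(\tilde G\to G)$. So $x$ is $R$-trivial in $\tilde G$, hence in its direct factor $Q$.

By a), there is a permutation extension $I\to Q$ with $I$ invertible. The torus
$\tilde G'\times I$ is then both a permutation extension of $G$ and an extension of $G'$ by an
invertible torus, and its identity map induces $(f_K)$.
\end{proof}

\begin{rk}\label{r1} The quotient in Corollary \ref{c1} a) is needed. Let $E/k$ be a separable
quadratic extension and $G'=(R_{E/k}\G_m)/\G_m$. Then $G'(K)/R=1$ for all $K$, by (B). But the
character lattice of $G'$ has $H^1=\Z/2$, so $G'$ is not invertible: its identity map does not
factor through a permutation torus by homomorphisms. Thus Corollary 3 a) of \cite{kahn}, and the
assertion on homomorphisms in its Proposition 3, require passing to a permutation extension, at
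least as they are worded in the arXiv version. That assertion is used there to prove part b) of
the theorem; the proof above does not depend on it.
\end{rk}

\section{An open question}

The hypothesis that $G$ is a torus cannot simply be dropped from Theorem \ref{t1}. Let $G=G'$ be
an elliptic curve, so that $G(K)/R=G(K)$. Put $f_K(x)=x$ if $x$ lies over the generic point of
$G$, and $f_K(x)=1$ otherwise. These maps commute with embeddings, but they are not all
homomorphisms. This leaves the following relative of \cite[Question 1]{kahn}.

\begin{qn} Does Theorem \ref{t1} hold for every semi-abelian variety $G$, if the $f_K$ are
assumed to be homomorphisms?
\end{qn}

Our argument does not apply as it stands, since it uses both that $G$ is a quotient of a
permutation torus and that every divisor on $G_{k_s}$ is principal.

\end{document}
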